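\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\quad$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The general Gough-Stewart platform has two aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two nonsingular configurations of a general Gough-Stewart platform can be joined by a singularity-free path if and only if the Jacobian determinant has the same sign at both. We also count the aspects of every architecture with planar base, planar platform and cubic singularity surface. There are 2, 4, 6 or 8, and exactly two when the surface is irreducible, as it is for the octahedral and the usual symmetric designs. All these platforms with two aspects can change assembly mode without meeting a singularity.
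\end{abstract}

\section*{Introduction}

A Gough-Stewart platform is a rigid body joined to a fixed base by six limbs of adjustable length, with passive joints at both ends \cite{Mer}. In a singular configuration the limbs no longer hold the body rigidly, so trajectories must avoid such configurations. The connected components of the set of nonsingular configurations are called the \emph{aspects}. They describe the motions that remain possible.

The sign of the Jacobian determinant is constant on each aspect. Is it the only obstruction to joining two configurations? The partition of the workspace by singularities and the existence of singularity-free paths are among the open problems in the survey \cite{DM00}. Numerical planners treat a given robot and given end configurations \cite{DM98,ACC}. For the planar 3-R\underline{P}R robot, Husty \cite{Hu} proved that a generic architecture has two aspects, and Coste \cite{Co} gave a short proof by parametrizing the singular surface. Aspects have also been counted for a family of serial robots \cite{CSS}. For the Gough-Stewart platform, Coste and Moussa proved that the singular locus is rational, first for planar base and platform \cite{CM15} and then for a general architecture \cite{CM}. To our knowledge, the number of aspects has not been determined for the general platform, nor for the classical symmetric ones.

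We prove that a general platform has exactly two aspects. More precisely, this holds as soon as, for a single orientation, the cubic surface of singular positions is nonsingular and has an irreducible curve at infinity. The proof has two steps. Far from the base, the determinant behaves like a pure sinusoid in the angle of rotation about the direction of the limbs, and this leaves only one region of each sign. Next, from almost every configuration a straight translation leads to infinity without meeting a singularity. This comes from the pair of skew lines that Coste and Moussa found on the cubic surface.

The platforms built in practice usually have planar base and planar platform, and their cubic surfaces are singular. We treat all such architectures whose singularity equation has degree three. They have two aspects if the cubic surface is irreducible, eight if it consists of three planes, and four otherwise, except for one explicit family which has six. Finally, we show that the platforms with two aspects found here can pass from one solution of the direct kinematics to another without crossing a singularity. In the terminology of \cite{WC}, they are cuspidal. Throughout, joint limits and collisions are ignored.

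Section \ref{S1} describes the nonsingular configurations at infinity. Section \ref{S2} proves that there are two aspects for a general architecture, and for a general architecture with one planar body. Section \ref{S3} contains the classification for two planar bodies, and Section \ref{S4} deals with assembly modes. The conclusion lists the cases that remain open.

\section{The nonsingular configurations at infinity}\label{S1}

\subsection{The cubic part of the singularity equation}

Let $a_1,\dots,a_6$ be the base joints and $b_1,\dots,b_6$ the platform joints, each in the frame of its own body. A configuration is a pair $(R,P)\in\SO(3)\times\R^3$. Put $B_i=Rb_i$ and $C_i=B_i-a_i$. Let $J(R,P)$ be the determinant whose rows are the Pl\"ucker coordinates
\[
\bigl(C_i+P,\ a_i\times(C_i+P)\bigr).
\]
The aspects are the connected components of $\{J\ne0\}$. We assume $J\not\equiv0$, so neither set of joints is collinear. Exchanging the two bodies replaces each configuration by its inverse and does not affect the aspects.

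A body is \emph{planar} if its joints are coplanar. We then put its origin in that plane, and write $n$ (for the base) or $m$ (for the platform) for a unit normal.

The degree of $J$ in $P$ is at most three \cite[Theorem 1]{CM}. We denote by $H$ and $H_2$ its homogeneous parts of degrees three and two, and by $\Sigma_R$ the projective surface obtained by homogenizing $J(R,\cdot)$ in degree three. Nonsingularity and irreducibility are understood over $\C$. ``General'' means outside a proper algebraic subset.

We regard a function on the six limbs as a vector of $\R^6$, and multiply such vectors coordinatewise. The affine functions of the $a_i$ form a subspace $\cA$, and those of the $b_i$ form a subspace $\cB$.

Let $u$ be a unit vector. In a direct orthonormal frame with third vector $u$, write $a_i=(X_i,Y_i,Z_i)$ and $B_i=(X'_i,Y'_i,Z'_i)$. Then
\begin{multline}\label{Jr}
J(R,ru)=\det(X'-X,\ Y'-Y,\ Z'-Z+r,\\ YZ'-ZY'+rY,\ ZX'-XZ'-rX,\ XY'-YX').
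\end{multline}
The coefficient of $r^3$ is
\begin{equation}\label{H}
H(R,u)=\det(1,\,X,\,Y,\,X',\,Y',\,XY'-YX').
\end{equation}
Put $v=R^{-1}u$. The bivector $X\wedge Y$ depends linearly on $u$, and $X'\wedge Y'$ depends linearly on $v$. If the platform is planar, then $X'\wedge Y'=(m\cdot v)\,b^1\wedge b^2$, where $b^1,b^2$ are fixed coordinates on its plane. In that case $m\cdot v$ divides $H$. Likewise $n\cdot u$ divides $H$ if the base is planar. We call these the \emph{planar factors}, and let $H'$ be the quotient of $H$ by those that occur. Thus $H'(R,\cdot)$ is a form whose degree is one more than the number of nonplanar bodies. We shall use the following hypothesis.
\begin{itemize}
\item[(I)] For some $R$, the form $H'(R,\cdot)$ is nonzero and irreducible.
\end{itemize}
It then holds for general $R$. When both bodies are planar, (I) only says that $J$ has degree three in $P$.

\subsection{The ends}

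Let $N=\SO(3)\times S^2$. An \emph{end} is a connected component of $\{H\ne0\}\subset N$. On a compact subset of an end, $J(R,ru)\neq0$ for all large $r$, uniformly. So for each end there is a single aspect which contains the far part of every ray $r\mapsto(R,ru)$ with $(R,u)$ in that end. We say that this aspect \emph{contains} the end.

The map $(R,u)\mapsto(u,v)$ makes $N$ a circle bundle over $S^2\times S^2$. Moving along a fibre rotates the platform about $u$. Let $\mathcal Z\subset S^2\times S^2$ be the set of points over which $H'$ vanishes on the whole fibre.

\begin{proposition}\label{ends}
Assume {\rm(I)}. Then $\dim\mathcal Z\le2$, and the ends are the sets obtained by prescribing the signs of $H'$ and of the planar factors. There are two, four or eight ends when zero, one or two bodies are planar, respectively.
\end{proposition}

\pf For $z\in\C$ put
\[
e(z)=\bigl(1-z^2,\ i(1+z^2),\ 2z\bigr),\qquad
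u(z)=\frac{(-2\operatorname{Re}z,\,-2\operatorname{Im}z,\,1-|z|^2)}{1+|z|^2}.
\]
The real and imaginary parts of $e(z)/(1+|z|^2)$, together with $u(z)$, form a direct orthonormal frame. Write $u=u(z)$ and $v=u(w)$; this omits a subset of dimension two. Let $\zeta=(e(z)\cdot a_i)_i$ and $\zeta'=(e(w)\cdot b_i)_i$.

If $\theta$ is the angle along the fibre, then $XY'-YX'$ is a positive multiple of $\operatorname{Im}(e^{i\theta}\bar\zeta\zeta')$, while $X\wedge Y$ and $X'\wedge Y'$ do not depend on $\theta$. Hence
\begin{equation}\label{sinus}
H'=(\text{positive function of }z,w)\cdot\operatorname{Im}(e^{i\theta}F).
\end{equation}
Here $F$ is the polynomial in $z,\bar z,w,\bar w$ obtained from $\det(1,X,Y,X',Y',\bar\zeta\zeta')$ by removing the planar factors and by clearing the denominator $1+|z|^2$ or $1+|w|^2$ for each nonplanar body. The product $\bar\zeta\zeta'$ involves only $\bar z$ and $w$. So $F$ has degree at most one in $z$, and degree zero if the base is planar. The same holds for $\bar w$ and the platform.

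Let $G$ be a greatest common divisor of the real polynomials $\operatorname{Re}F$ and $\operatorname{Im}F$. Outside $G=0$, the set $\mathcal Z=\{F=0\}$ has dimension at most two. Since $G$ divides both $F$ and $\bar F$, it has degree at most one in each of $z,\bar z,w,\bar w$. Up to a positive factor, $G$ is therefore a function of $(u,v)$ which is affine in each variable, and which does not involve the variable of a planar body.

Suppose that $\dim\mathcal Z=3$. The set $\mathcal Z$ is invariant under $(u,v)\mapsto(-u,-v)$. So the even and odd parts of $G$ both vanish on some smooth three-dimensional piece $\mathcal Z_1$ of $\mathcal Z$. Replace $G$ by one of these parts that is nonzero. For general $R$, the function $G(u,R^{-1}u)$ is then the restriction to $S^2$ of a nonzero form $G_R$ of degree smaller than that of $H'$.

Let $(\nu,\nu')\neq0$ be normal to $\mathcal Z_1$ in $S^2\times S^2$ at a point $(u,v)$. If $Rv=u$, the graph of $R^{-1}$ is transverse to $\mathcal Z_1$ at this point unless $\nu+R\nu'=0$. This equality cannot hold on the whole circle of such $R$. So for an open set of orientations the graph meets $\mathcal Z_1$ along an arc, on which both $H'(R,\cdot)$ and $G_R$ vanish. This contradicts (I). Thus $\dim\mathcal Z\le2$.

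Prescribing the signs of the planar factors gives a product of spheres and open hemispheres, which remains connected when $\mathcal Z$ is removed. By (\ref{sinus}), over each remaining point each sign of $H'$ occupies an open half-circle. The sets in the statement are therefore nonempty and connected.\epf

\section{Platforms with two aspects}\label{S2}

\subsection{Reaching infinity by a translation}

The following pair of lines is the one found in \cite{CM}. We include a direct derivation.

\begin{lemma}\label{skew}
For general real points $a_i,B_i$, the cubic surface contains two skew lines which are either both real or complex conjugate.
\end{lemma}

\pf The vectors $\lambda\in\C^6$ with $\sum\lambda_i=0$ and $\sum\lambda_iC_i=0$ form a plane $\Lambda$. Put $y(\lambda)=\sum\lambda_ia_i$ and $z(\lambda)=\sum\lambda_ia_i\times C_i$. The combination of the rows of $J$ with coefficients $\lambda$ is $(0,\,z+y\times P)$. If $y\ne0$ and $y\cdot z=0$, it vanishes along the line with Pl\"ucker coordinates $(y,z)$. If $y$ is injective on $\Lambda$ and the real quadratic form $y\cdot z$ is nondegenerate on $\Lambda$, its two isotropic directions give two skew lines of the required kind.

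These conditions are Zariski open, so one example suffices. Take $C_1,\dots,C_4$ affinely independent, $C_5=C_1$ and $C_6=C_2$. The two lines then pass through $-C_1$ and $-C_2$, with directions $a_5-a_1$ and $a_6-a_2$. They are skew for general $a_i$.\epf

The next proof is a form of the classical fact that a nonsingular real cubic surface with an ovoid has no such pair of lines (see \cite{Se}).

\begin{proposition}\label{escape}
Suppose that $\Sigma_R$ is nonsingular and $J(R,P_0)\ne0$. Then there is a unit vector $u$ such that $H(R,u)\ne0$ and $J(R,P_0+ru)\ne0$ for all $r\ge0$.
\end{proposition}

\pf Consider the homogeneous equation $\chi(t,u)=t^3J(R,P_0+u/t)$ of $\Sigma_R$. It has degree exactly three in $t$. Suppose the conclusion is false. Then, whenever $H(R,u)\ne0$, the polynomial $\chi(\cdot,u)$ has a positive root and a negative root, and so has three real roots. By continuity its roots are real for all $u$.

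These roots are simple for $u\neq 0$. Indeed, let $t_0$ be a root of multiplicity $k\ge2$ at $u_0$. As $\Sigma_R$ is nonsingular, the derivative of $\chi$ at $(t_0,u_0)$ in some real direction $u_1$ is nonzero. To leading order, the roots of $\chi(\cdot,u_0+\epsilon u_1)$ near $t_0$ satisfy $(t-t_0)^k=c\,\epsilon$ with $c\ne0$. For a suitable sign of $\epsilon$, some of them are not real, which is impossible.

So there are three continuous roots $t_1(u)<t_2(u)<t_3(u)$ on $S^2$, and $t_k(-u)=-t_{4-k}(u)$. By compactness this property survives a small perturbation of the points $a_i,B_i$. We may therefore assume that the surface contains two lines as in Lemma \ref{skew}. Their unique common transversal through $P_0$ is real, and it meets the surface in real points only. Conjugate skew lines have no real points, so both lines are real.

A real line of the surface is given by $t=l(u)$, where $u$ runs over a great circle and $l$ is linear. On that circle $l$ equals one of the $t_k$, and $k=2$ because $l$ is odd. Any two great circles meet, so the two lines meet. This is a contradiction.\epf

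\subsection{The number of aspects}

\begin{theorem}\label{main}
Suppose that {\rm(I)} holds and that $\Sigma_R$ is nonsingular for some $R$. Then the platform has exactly two aspects, namely $\{J>0\}$ and $\{J<0\}$.
\end{theorem}

\pf The surface $\Sigma_R$ is nonsingular for general $R$. An aspect is open, so it contains a configuration with such an orientation. By Proposition \ref{escape}, it contains an end. If neither body is planar, there is one end of each sign, and the theorem follows.

If both bodies are planar, $\Sigma_R$ is always singular (see Section \ref{coord}). So it remains to treat a planar platform with a nonplanar base. There are two ends of each sign, and we must join them.

Let $N_0=\{m\cdot v=0\}\subset N$. At a point of $N_0$, use a frame whose second vector is $\pm Rm$, so that $Y'=0$. Formulas (\ref{Jr}) and (\ref{H}) give
\[
H'=-\det(1,X,Y,b^1,b^2,X'Y),\qquad H_2=\det(1,X,Y,X',X'Y,Z'Y).
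\]
Let $u_1$ be the first vector of the frame and $\tau$ the half-turn about $u_1$. The involution $\iota(R,u)=(\tau R,u)$ of $N_0$ fixes $X'$ and negates $Z'$. So it preserves $H'$ and negates $H_2$. On the other hand,
\[
H'(R,u_1)=-\det(1,Z,Y,b^1,b^2,Z'Y)
\]
changes sign when $R$ is replaced by $\tau R$.

By (I) we can choose $(R,u)\in N_0$ with $H'(R,u)H'(R,u_1)\ne0$. Replacing $R$ by $\tau R$ if necessary, we make this product negative. The quadratic form $H'(R,\cdot)$ is then indefinite on the plane $(Rm)^\perp$. Perturb $R$ so that $\Sigma_R$ is also nonsingular, and let $u_0$ be a unit isotropic vector in this plane. Both factors of $H(R,\cdot)$ vanish at $u_0$, so the nonsingularity of $\Sigma_R$ forces $H_2(R,u_0)\ne0$.

The restriction of $H'$ to $N_0$ takes both signs near $(R,u_0)$, and hence also near $\iota(R,u_0)$. Each of these two points therefore lies in the closure of all four ends. Moreover $H=0$ at both, while $H_2$ has opposite signs at them.

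Consider the point where $H_2>0$, and put
\[
j=\epsilon^3J(R,u/\epsilon)=H+\epsilon H_2+O(\epsilon^2).
\]
There are a connected neighbourhood $O$ of this point and an $\epsilon_0>0$ such that $j$ increases with $\epsilon$ on $O\times[0,\epsilon_0]$ and is positive on $O\times\{\epsilon_0\}$. The set $\{j>0\}\cap(O\times(0,\epsilon_0])$ is then connected. It contains the far parts of rays from both ends with $H>0$, so these ends lie in one aspect. The other point joins the two ends with $H<0$ in the same way.\epf

\subsection{The general architecture}

\begin{theorem}\label{generic}
A general Gough-Stewart platform has exactly two aspects. So does a general one with planar base, or with planar platform.
\end{theorem}

\pf We check the hypotheses of Theorem \ref{main} at the identity orientation. In each class of architectures they are Zariski open conditions, so one example, even a complex one, suffices.

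Coste and Moussa give a nonplanar architecture for which, by exact computation, the projective cubic surface and its curve at infinity are both nonsingular \cite[Sections 1.4 and 3.4 of the arXiv version]{CM}. This proves the first assertion.

We deduce from it an example with a planar platform. Take six lines $L_i$ in $\mathbb P^4(\C)$, viewed as bivectors. Let $\mathcal S$ be the set of points $p$ for which the trivectors $L_i\wedge p$ are dependent. Choose coordinates $(x,s,t)$, with $x\in\C^3$, such that $s$ and $t$ are independent on each $L_i$. Then $L_i$ joins two points $(a_i,1,0)$ and $(B_i,0,1)$, and this defines an architecture.

The projection $(x,s,t)\mapsto(x+tP,s+t)$ from $p=(P,1,-1)$ sends these points to $(a_i,1)$ and $(B_i+P,1)$. Thus $J(P)=0$ if and only if $p\in\mathcal S$. In other words, the affine singularity surface is the section of $\mathcal S$ by the hyperplane $W=\{s+t=0\}$, with $s=0$ as the plane at infinity. By the example above, its closure is a nonsingular cubic surface for general $L_i$ and general $W$.

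If we change $s$ while keeping $s+t$ fixed, this projective surface does not change. Indeed, the new determinant is nonzero, has degree at most three, and vanishes on a dense part of the surface.

The two-forms that vanish on all the $L_i$ form a projective space of dimension at least three. The decomposable two-forms have codimension three, so one of them vanishes on all the $L_i$. It defines a plane $\Pi\subset\mathcal S$ meeting every $L_i$. For general lines, $\Pi$ meets each $L_i$ in a single point $m_i$: the planes containing one line depend on two parameters, and cannot meet five other general lines.

Take $W$ general, so that it contains no $m_i$. Then take for $s=0$ a general hyperplane through $\Pi$. The new platform joints are the $m_i$, which are coplanar. The new plane at infinity is a general plane through the line $\Pi\cap W$ of a nonsingular cubic surface, so the residual conic is nondegenerate. After an affine change of coordinates, this is the required example. The case of a planar base follows by exchanging the bodies.\epf

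\section{Planar base and planar platform}\label{S3}

In this section both bodies are planar and $J$ has degree three in $P$. By (\ref{H}) and (\ref{sinus}), the latter condition means that $\dim(\cA+\cB)=5$ and that the products $\cA\cB$ span $\R^6$. The architectures of lower degree are described in \cite{Na}.

One family will play a special role. We call an architecture \emph{exceptional} if, possibly after exchanging the bodies, there are
\begin{itemize}
\item affine functions $f,g$ on the base plane with exactly one common zero,
\item an affine function $h$ on the platform plane, a point $b_0$ of that plane, and a constant $k$,
\end{itemize}
such that
\begin{equation}\label{exc}
f(a_i)\,(b_i-b_0)=0,\qquad g(a_i)\,h(b_i)+k\,f(a_i)=1\qquad(i=1,\dots,6).
\end{equation}
These architectures are built on line-plane subassemblies of the kind studied in \cite{BTT}.

\begin{theorem}\label{planar}
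The number of aspects is determined as follows by the surface $\Sigma_R$ for general $R$.
\begin{enumerate}
\item If $\Sigma_R$ is irreducible, there are two aspects.
\item If $\Sigma_R$ is the union of a plane and an irreducible quadric, there are four aspects, unless the architecture is exceptional. Every exceptional architecture is of this type and has six aspects.
\item If $\Sigma_R$ is the union of three planes, there are eight aspects.
\end{enumerate}
\end{theorem}

\subsection{Coordinates along the common line of the two planes}\label{coord}

The configurations in which the two planes are parallel have codimension two. Removing them does not change the number of aspects. For the others, put
\[
e=\frac{n\times Rm}{|n\times Rm|},\qquad e_1=n\times e,\qquad e_2=Rm\times e.
\]
Write $a_i=x_ie+y_ie_1$, $B_i=x'_ie+y'_ie_2$ and $P=se+pe_1-p'e_2$. Let $\varphi$ and $\psi$ be the polar angles of $e$ in the base and in the platform, and let $\vartheta\in(0,\pi)$ be the angle between $n$ and $Rm$. These are Euler angles. The functions $x,y$ depend only on $\varphi$, and $x',y'$ depend only on $\psi$.

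The basis $e,e_1,e_2$ has determinant $\sin\vartheta$. In this basis, with origin $pe_1$, the limbs join $(x,y-p,0)$ to $(x'+s,0,y'-p')$. Hence $J=-\sin^3\vartheta\cdot K$, where $K=\hat\mu(x'-x+s)$ and $\hat\mu$ is the linear form
\[
\hat\mu=\det\bigl(\,\cdot\,,\ y-p,\ y'-p',\ (y-p)(y'-p'),\ x(y'-p'),\ x'(y-p)\bigr).
\]
The aspects thus correspond to the components of $\{K\ne0\}$ in the space of the variables $(\varphi,\psi,p,p',s)$.

The function $K$ has degree one in $s$, so $\Sigma_R$ is singular at infinity in the direction $e$. This is the singular point used in \cite{CM15}. As in Coste's treatment of the 3-R\underline{P}R robot \cite{Co}, we shall exploit the linearity in one variable.

The determinant $c=\det(1,y,y',yy',x,x')$ is not identically zero, because $\cA\cB\not\subset\cA+\cB$. We work with general $(\varphi,\psi)$. Then $c\ne0$, and we can expand
\begin{equation}\label{expand}
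xy'=p'_0\,x+d\,x'+\xi(y,y'),\qquad x'y=d'\,x+p_0\,x'+\eta(y,y'),
\end{equation}
where $\xi$ and $\eta$ are affine in each argument. All the coefficients depend on $(\varphi,\psi)$. Put $q=p-p_0$, $q'=p'-p'_0$ and $\mu=\hat\mu/c$. Modulo $y-p$, $y'-p'$ and their product, the last two columns of $\hat\mu$ are $\xi-q'x+dx'$ and $\eta+d'x-qx'$, with $\xi$ and $\eta$ now evaluated at $(p,p')$. Therefore
\begin{equation}\label{K}
\begin{gathered}
\sigma:=\mu(1)=qq'-dd',\qquad \mu(x)=q\xi+d\eta,\qquad \mu(x')=d'\xi+q'\eta,\\
K=c\,\bigl(s\sigma+(q'-d)\eta-(q-d')\xi\bigr).
\end{gathered}
\end{equation}

We record two symmetries. First, $cd=\det(1,y,y',yy',x,xy')$ is a cubic form in $(\cos\psi,\sin\psi)$ alone, and $cd'$ is a cubic form in $(\cos\varphi,\sin\varphi)$ alone. So $dd'$ takes both signs, unless $d\equiv0$ or $d'\equiv0$. Second, the involution
\begin{equation}\label{mirror}
(\varphi,\psi,p,p',s)\longmapsto(\varphi+\pi,\psi+\pi,-p,-p',-s)
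\end{equation}
negates $K$, $q$ and $q'$, and preserves $\sigma$. It is therefore enough to count the \emph{positive} aspects, those on which $K>0$, and to double the result.

\subsection{Walls}

We have $n\cdot P=-p'\sin\vartheta$ and $Rm\cdot P=-p\sin\vartheta$. By Proposition \ref{ends}, there are four ends with $K>0$. We denote them by $E_{\pm\pm}$, according to the signs of $p$ and $p'$.

Fix general $(\varphi,\psi)$, and let $D$ be a component of $\{\sigma\ne0\}$ in the $(p,p')$-plane. Over $D$, the set $\{K>0\}$ is a bundle of half-lines, so it is connected. The domain $D$ contains the far parts of the rays in one or two open quadrants. For each such quadrant, the set $\{K>0\}$ over $D$ contains the far part of a ray of the corresponding end, since the coefficient of $s$ in the cubic part of $K$ is $cpp'$. Consequently \emph{every positive aspect contains one of the four ends}.

If $dd'\not\equiv0$, we call the hyperbola $\sigma=0$ a \emph{wall}. Otherwise there are two walls, $q=0$ and $q'=0$. On a wall, $K$ does not depend on $s$. A smooth point of $\sigma=0$ where $K>0$ joins the positive sets over the two adjacent domains $D$.

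A wall is \emph{closed} if $K$ vanishes on it for general $(\varphi,\psi)$. By (\ref{K}), the irreducible factors of $K$ in the variables $(p,p',s)$ are the equations of the closed walls, together with one factor of degree one in $s$.

\begin{lemma}\label{closed}
The form $\hat\mu$ vanishes on a closed wall. Two ends lie in different aspects if the equation $\sigma$, $q$ or $q'$ of a closed wall has opposite signs on them.
\end{lemma}

\pf On $\sigma=0$ we have $q'\mu(x)=d\mu(x')$ and $d'\mu(x)=q\mu(x')$. Where $K=0$ we also have $\mu(x)=\mu(x')$. Except at the point $(q,q')=(d',d)$, this gives $\mu(x)=\mu(x')=0$, and hence $\mu=0$. The first assertion follows by continuity.

Now treat $\epsilon=(\cos\varphi,\sin\varphi)$ and $\epsilon'=(\cos\psi,\sin\psi)$ as free variables in $\R^2$. The coordinates of $\hat\mu$ are polynomials, homogeneous in $(\epsilon,p)$ and in $(\epsilon',p')$. By Gauss's lemma they have a common real polynomial factor $\Gamma=\gamma\,\omega$, where $\omega$ is the equation of the wall and $\gamma$ is a rational function of $\epsilon,\epsilon'$.

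This factor divides $K$, so its sign is constant on each aspect. Each end contains rays over every general $(\varphi,\psi)$, and the sign of $\omega$ far out on these rays depends only on the end. So $\gamma$ has constant sign for general $(\varphi,\psi)$, and $\Gamma$ separates the ends as claimed.\epf

Suppose that there are two walls. If $q=0$ is not closed, we call it \emph{one-sided} when $q'K$ does not change sign on it as $\varphi,\psi,p'$ vary, and \emph{open} otherwise. We use the same terms for $q'=0$, with $qK$ in place of $q'K$. By (\ref{mirror}), $K$ takes positive values on both halves $q'>0$ and $q'<0$ of an open wall $q=0$, and on exactly one half of a one-sided wall. So an open wall makes two junctions between neighbouring ends, and a one-sided wall makes one.

\begin{lemma}\label{onesided}
An exceptional architecture has one closed wall and one one-sided wall. Conversely, if one wall is one-sided and the other is not open, the architecture is exceptional.
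\end{lemma}

\pf Let $\cA_0$ and $\cB_0$ be the spaces of linear functions for the chosen origins. Suppose that, for some origin $a_0$ in the base plane,
\begin{equation}\label{compl}
\R^6=\cC\oplus\cB_0,\qquad\text{where }\cC=\cA+\cA_0\cB .
\end{equation}
For $p=0$, four columns of $K$ lie in $\cC$, and the other two project to the basis $x',y'$ of $\cB_0$. For a suitably normalized determinant on $\cC$, we get
\begin{equation}\label{wall}
K|_{p=0}={\det}_{\cC}\bigl(x(p'-y'),\ y,\ x'y,\ y'y\bigr).
\end{equation}
The coefficient of $p'$ in this expression is $\kappa={\det}_{\cC}(x,y,x'y,y'y)$.

\smallskip
\emph{Exceptional architectures.} Assume (\ref{exc}). Take as origins the common zero $a_0$ of $f,g$ and the point $b_0$. Then $f\cB_0=0$, and $\cC$ is spanned by $f,g,gx',gy'$. As $\cC+\cB_0=\R^6$, these four functions form a basis of $\cC$, and (\ref{compl}) holds.

Write $y=y_1f+y_2g$, where $y_1,y_2$ are scalars depending on $\varphi$. By (\ref{wall}), $K|_{p=0}$ is a nonzero constant times $y_2^2\,p'$. For $p'=0$, three columns of $K$ lie in $y'\cA$. This space has dimension at most two, because $fy'=0$. So $K=0$ for $p'=0$. In both cases $K$ is independent of $s$, and hence $\sigma=pp'$. The wall $p=0$ is one-sided and the wall $p'=0$ is closed.

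\smallskip
\emph{A one-sided wall implies (\ref{compl}).} Let $q=0$ be one-sided. On this wall
\[
K=c\bigl((q'-d)\eta+d'\xi\bigr)
\]
has degree at most two in $q'$, and $q'K$ does not change sign. So $K$ is a scalar multiple of $q'$. If $d\not\equiv0$, then $d'\equiv0$, so $K$ also vanishes at $q'=d$ and the wall is closed. Hence $d\equiv0$. The coefficient of $q'^2$ then shows that $\eta(p_0,p')$ is independent of $p'$.

Since $d=0$, the space $\cA+y'\cA$ is the hyperplane spanned by $1,y,y',yy',x$. It depends only on $\psi$. Let $\nu_\psi$ be the linear form which vanishes on it and satisfies $\nu_\psi(x')=1$. The form $F\mapsto\nu_\psi(Fx')$ on $\cA$ is evaluation at a point $a(\psi)$ of the base plane. For $F\in\cA$ and $G\in\cB$ we therefore have
\[
\nu_\psi(FG)=F(a)\,\partial_{x'}G,\qquad
\dot\nu_\psi(FG)=dF(\dot a)\,\partial_{x'}G+F(a)\,\partial_{y'}G,
\]
where the dot denotes $d/d\psi$. Apply these two forms to the second identity in (\ref{expand}). This gives
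\[
y(a)=p_0,\qquad dy(\dot a)=\partial_{p'}\eta(p_0,p')=0.
\]
The last equality holds for general $\varphi$, so $\dot a=0$. Being rational in $(\cos\psi,\sin\psi)$, the point $a(\psi)$ is a constant $a_0$, which we take as origin. The forms $\nu_\psi$ vanish on $\cC$ and separate the elements of $\cB_0$. This proves (\ref{compl}). Moreover $q=p$, and $K=\kappa q'$ on the wall. So $\kappa$ is not identically zero and does not change sign.

\smallskip
\emph{The other wall is not one-sided.} If it were, we would get in the same way an origin $b_0$ for which $\cC'=\cB+\cA\cB_0$ is a complement of $\cA_0$. Then $\mathcal D=\cC\cap\cC'$ has dimension two and contains $1$ and $\cA_0\cB_0$. Also $\cC=\cA_0\oplus\mathcal D$.

Number the limbs so that evaluation on limbs 1 and 2 gives coordinates on $\mathcal D$. Each matrix $a_ib_i^{\mathsf T}$ is then an affine combination of $a_1b_1^{\mathsf T}$ and $a_2b_2^{\mathsf T}$, and
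\[
\kappa=\text{const}\cdot y(a_1)\,y(a_2)\,\det(b_1,b_2).
\]
Since $\kappa$ is nonzero and does not change sign, $a_1,a_2$ are nonzero and parallel, and $b_1,b_2$ are independent. Every affine combination of the two matrices is then nonzero, with image $\R a_1$. So the base joints are collinear, a contradiction.

\smallskip
\emph{The other wall is closed.} On $q'=0$ we have $K=c(d'-q)\,\xi(p,p'_0)$. So $\xi$ is divisible by $y'-p'_0$. The first identity in (\ref{expand}) becomes $f\cdot(y'-p'_0)=0$, for some nonconstant $f\in\cA$.

Fix general $(\varphi,\psi)$, so that $y'$ separates distinct platform joints. All the limbs with $f(a_i)\ne0$ then have the same platform joint $b_0$. With $b_0$ as origin we have $f\cB_0=0$, and so $f(a_0)=\nu_\psi(fx')=0$. Complete $f$ to a basis $f,g$ of $\cA_0$. Then $\kappa$ is a multiple of $\det_{\cC}(f,g,gx',gy')$. As $\kappa\not\equiv0$, these four functions span $\cC$, which contains $1$. Hence $1=kf+gh$ for some $h\in\cB$, and (\ref{exc}) holds.\epf

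\noindent\textit{Proof of Theorem \ref{planar}.} We count the positive aspects.

Suppose first that $dd'\not\equiv0$. Where $dd'>0$, the domain between the two branches of the hyperbola joins $E_{+-}$ to $E_{-+}$. Where $dd'<0$, it joins $E_{++}$ to $E_{--}$. Both signs occur, so there are at most two positive aspects.
\begin{itemize}
\item If the wall is not closed, then by (\ref{mirror}) it has a point where $K>0$. This point joins the two pairs, so there is one positive aspect. The surface is irreducible.
\item If the wall is closed, Lemma \ref{closed} separates the two pairs. The surface is the union of a hyperbolic cylinder and a plane.
\end{itemize}

Suppose now that there are two walls.
\begin{itemize}
\item If neither is closed, one of them is open, by Lemma \ref{onesided}. Three of the four possible junctions are then made, so there is one positive aspect. The surface is irreducible.
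\item If one is closed and the other is open, there are exactly two positive aspects, by Lemma \ref{closed}. The surface is the union of a plane and an irreducible quadric.
\item If one is closed and the other is one-sided, the surface is of the same type. By Lemma \ref{onesided}, this is precisely the exceptional case. In the coordinates of its proof, $K$ vanishes for $p'=0$, and $K|_{p=0}$ is a nonzero constant times $y_2^2p'$. On one side of $p'=0$ the two ends are joined. On the other side the set $\{K>0\}$ avoids $p=0$, so the two ends are separated. There are three positive aspects.
\item If both are closed, Lemma \ref{closed} gives four positive aspects. The surface is the union of three planes.
\end{itemize}
Doubling these numbers gives the theorem.\epf

\subsection{Case studies}

Call \emph{relation} a function on the product of the two planes which is affine in each argument and vanishes at the six pairs $(a_i,b_i)$. The relations form a three-dimensional space $\mathcal N$ of $3\times3$ matrices.

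\begin{proposition}\label{crit}
Suppose that some relation has rank three. Suppose also that there is no line in either plane such that all the limbs not ending on this line share their joint on the other body. Then there are two aspects.
\end{proposition}

\pf We show that no wall is closed. The form $\hat\mu$ vanishes exactly when some nonzero relation vanishes on $\ell\times\ell'$, where $\ell=\{y=p\}$ and $\ell'=\{y'=p'\}$. By Lemma \ref{closed}, a closed wall gives a three-dimensional family of such pairs of lines.

A relation vanishing on $\ell\times\ell'$ has rank at most two, so it lies on the cubic curve $\det=0$ of $\mathbb P(\mathcal N)$. A relation of rank two accounts for a one-dimensional family of pairs, and a relation of rank one for a two-dimensional family. So the curve has infinitely many real points of rank one.

These points are singular on the curve. Hence the curve has a double line, which consists of relations of rank one. Up to exchanging the bodies, these relations are $F\otimes G$, with $F$ fixed and $G$ in a pencil. Every limb then ends on the line $F=0$ or at the vertex of the pencil, contrary to the hypothesis.\epf

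The usual symmetric platforms have limbs indexed by $k\in\{0,1,2\}$ and a sign. In complex coordinates their joints are
\[
a_{k,\pm}=\varrho\,e^{i(2\pi k/3\pm\alpha)},\qquad
b_{k,\pm}=\varrho'e^{i(2\pi k/3\pm\beta)},\qquad 0\le\alpha<\beta\le\pi/3 .
\]
The choice $\beta=\pi/3$ gives a triangular platform. If also $\alpha=0$, we get the octahedral manipulator.

\begin{corollary}\label{sym}
All these platforms have two aspects. So do all octahedral manipulators, whatever the shapes of their two triangles, and the general architecture with two planar bodies.
\end{corollary}

\pf The functions $a$ and $b$ are independent, since $\sin(\beta-\alpha)\ne0$. Decomposing under the cyclic shift of $k$ shows that $1,a,\bar a,b,\bar b$ are independent. The linear form with coefficients $\lambda_{k,\pm}=\pm1$ vanishes on them, and
\[
\lambda(\bar ab)=6i\varrho\varrho'\sin(\beta-\alpha)\ne0.
\]
So $J$ has degree three. The relation $\operatorname{Re}(\bar ab)-\varrho\varrho'\cos(\beta-\alpha)$ has rank three.

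A line contains at most two distinct joints, and at most two limbs share a joint. A line as in Proposition \ref{crit} would thus carry four limbs, attached at two double joints. The other two limbs would then share both their joints, which does not happen.

Finally, the hypotheses we have checked hold on a Zariski open set. They are also invariant under separate affine transformations of the two planes.\epf

The other three numbers in Theorem \ref{planar} also occur. Take $b_1=b_2=b_3=0$ and the remaining joints general. Taking moments about the point $P$ gives
\[
J=\text{const}\cdot(n\cdot P)\,\det\bigl((a_i-P)\times B_i\bigr)_{i=4,5,6}.
\]
The second factor defines a quadric containing the three pairwise skew lines $a_i+\R B_i$. It is therefore irreducible. This architecture is not exceptional, because (\ref{exc}) would require three of $a_4,a_5,a_6$ to be collinear, or five base joints to be. So there are four aspects. If in addition $b_4=b_5$, the quadric splits into two planes and there are eight aspects.

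For six aspects, take
\[
a_i=(i,0),\quad b_i=(1/i,\,i^2)\quad(1\le i\le5),\qquad a_6=(0,1),\quad b_6=(0,0).
\]
The functions $i^{-1},1,i,i^2,i^3$ are independent on the first five limbs, so $J$ has degree three. Condition (\ref{exc}) holds with $(g,f)$ the coordinates on the base, $h$ the first coordinate on the platform, $b_0=b_6$ and $k=1$.

\section{Nonsingular changes of assembly mode}\label{S4}

Let $\rho:\SE(3)\to\R^6$ give the squared lengths of the limbs. The points of a fibre of $\rho$ are the \emph{assembly modes} for these lengths. In the basis of twists, the Jacobian determinant of $\rho$ is a nonzero constant times $J$.

\begin{theorem}\label{cusp}
Consider a platform which satisfies {\rm(I)} and has two aspects, for example one of those in Theorem \ref{generic} or Corollary \ref{sym}. For every regular value of $\rho$, each aspect contains exactly half of the assembly modes. For a nonempty open set of limb lengths, two distinct assembly modes can be joined by a singularity-free path.
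\end{theorem}

\pf The map $\rho$ is proper and not surjective, so its degree is zero. This proves the first assertion. For the second, it suffices to find two distinct nonsingular configurations with the same lengths and the same sign of $J$. The same then holds for nearby lengths.

Take $a_1=b_1=0$, and define vectors of $\R^5$ by
\[
\Phi(u,v)=(b_i\cdot v-a_i\cdot u)_{i\ge2},\qquad \Psi(R)=(a_i\cdot Rb_i)_{i\ge2}.
\]
Two configurations with $P=u/\epsilon$, for the same $\epsilon>0$, have the same lengths exactly when $\Phi-\epsilon\Psi$ takes the same value at both.

Unless both bodies are planar, (I) implies $\cA+\cB=\R^6$. Indeed, if a form $\lambda\ne0$ vanished on $\cA+\cB$, then by (\ref{H}) the linear form $u\cdot\sum\lambda_ia_i\times B_i$ would divide $H'(R,\cdot)$.

\smallskip
\emph{Neither body is planar.} As a linear map $\R^6\to\R^5$, $\Phi$ is onto. Its kernel is spanned by a vector $(k,k')$ with $k\neq0$ and $k'\ne0$. Let $u^*$ and $v^*$ be the reflections of $u$ and $v$ in $k^\perp$ and $k'^\perp$. On the three-dimensional set
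\[
\frac{k\cdot u}{|k|^2}=\frac{k'\cdot v}{|k'|^2}
\]
we have $\Phi(u,v)=\Phi(u^*,v^*)$. By Proposition \ref{ends}, we can choose a point of this set with $u^*\ne\pm u$ such that neither $(u,v)$ nor $(u^*,v^*)$ lies in $\mathcal Z$.

The tangent hyperplane of $\Phi(S^2\times S^2)$ coming from $(u,v)$ is defined by the covector $((k'\cdot v)u,\,-(k\cdot u)v)$. It differs from the one coming from $(u^*,v^*)$, so the two sheets cross transversally. Choose points of $N$ over $(u,v)$ and $(u^*,v^*)$ at which $H>0$. For small $\epsilon>0$, the implicit function theorem gives two nearby points with equal values of $\Phi-\epsilon\Psi$. At both of them $J>0$.

\smallskip
\emph{The platform is planar.} Denote by $u_\parallel$ and $v_\parallel$ the projections onto the planes of the planar bodies. In suitable linear coordinates on $\R^5$, we have $\Phi=(u,v_\parallel)$ if the base is nonplanar, and $\Phi=(u_\parallel,v_\parallel,0)$ if it is planar.

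Write $\Phi-\epsilon\Psi$ as $(z,z')$ in the first case and as $(z,z',z'')$ in the second. Replace it by the equivalent map
\[
\bigl(z/|z|,\ z',\ (|z|-1)/\epsilon\bigr),\qquad\text{respectively}\qquad(z,\ z',\ z''/\epsilon).
\]
This map extends smoothly to $\epsilon=0$. Its limit $\Theta$ is $(u,v_\parallel,-\lambda(\Psi))$, respectively $(u_\parallel,v_\parallel,-\lambda(\Psi))$. Here $\lambda$ depends only on $u$, and is a nonzero form vanishing on $X$, $Y$ and $\cB$.

Along a fibre of $N$, the function $\lambda(\Psi)$ is a constant plus a sinusoid. Its derivative is $-\lambda(XY'-YX')$, which is a nonzero multiple of $H'$.

Choose $(u,v_0)\notin\mathcal Z$ with $m\cdot v_0=0$, and with $n\cdot u\ne0$ if the base is planar. Take $v$ close to $v_0$ with $m\cdot v\ne0$, and let $v^*$ be its reflection in the platform plane. Over $(u,v)$ and $(u,v^*)$ the two functions $\lambda(\Psi)$ are nonconstant and close to each other. So some value is taken twice by each of them, with nonzero derivative.

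This gives four points of $N$ with the same image under $\Theta$. At each of them $H\ne0$ and $\Theta$ is a local diffeomorphism. They persist for small $\epsilon>0$ and give four nonsingular assembly modes, two of which have the same sign. The case of a planar base follows by exchanging the bodies.\epf

\section*{Conclusion}

For the general Gough-Stewart platform, and for the usual symmetric designs, the sign of one determinant decides whether two configurations can be joined without meeting a singularity. This sign does not identify the assembly mode. In the general nonplanar case the proof also describes a path: after a small rotation, translate far from the base, move within one end, and translate back.

Two questions remain. The first concerns the special architectures not covered here. These are the ones with a nonplanar body that fail the hypotheses of Theorem \ref{main}, and the ones whose singularity equation has degree less than three. We do not know whether eight is an upper bound for all platforms. The exceptional family shows that the answer cannot be read from the signs of the factors of $J$ alone.

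The second concerns joint limits. Our paths may use long limbs, and they may cross the plane of the base. It would be useful to know how far the limbs must be able to extend for the two aspects to remain connected.

\end{document}
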